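\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Global rigidity by smooth approximation]
{Global Rigidity of Higher Rank Anosov Actions by Smooth Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fisher--Kalinin--Spatzier global rigidity theorem for higher rank abelian Anosov actions on tori and infra-nilmanifolds. It uses no wavefront sets, Pesin theory, smoothing theory, or equidistribution on nilmanifolds.
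\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold homeomorphic to $\T^d$, and let $\alpha$ be a $C^\infty$ action of $\Z^k$ on $M$ that contains an Anosov diffeomorphism. The theorems of Franks, Manning and Walters \cite{Fr,Ma,Wa} provide a homeomorphism $\phi:M\to\T^d$ such that every map $\rho(a)=\phi\circ\alpha(a)\circ\phi^{-1}$ is affine. One calls $\phi$ the \emph{Franks--Manning conjugacy} and $\rho$ the \emph{linearization}. Each joint eigenvalue $\zeta:\Z^k\to\mathbb C^*$ of the linear parts of $\rho$ gives a linear functional $\log|\zeta|$ on $\R^k$, a \emph{Lyapunov exponent}. The kernels of these functionals cut $\R^k$ into open cones, the \emph{Weyl chambers}.

When $k=1$ the conjugacy is in general only H\"older. In higher rank, Fisher, Kalinin and Spatzier proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{FKS}}]\label{main}
Let $\alpha$ be a $C^\infty$ action of $\Z^k$, $k\ge2$, on a torus with any smooth structure, and let $\rho$ be its linearization. Assume that
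\begin{enumerate}
\item $\Z^k$ has a subgroup $\Z^2$ whose nonzero elements act ergodically under $\rho$;
\item each Weyl chamber of $\rho$ contains some $b\in\Z^k$ with $\alpha(b)$ Anosov.
\end{enumerate}
Then the Franks--Manning conjugacy is a $C^\infty$ diffeomorphism.
\end{theorem}

This paper gives a simpler proof of this theorem and of its nilmanifold version, Theorem \ref{nil} below.

The proof in \cite{FKS} expands the conjugacy in a series and differentiates it along coarse Lyapunov foliations. Exponential mixing makes the differentiated series converge as distributions, and an extension of a wavefront set theorem of Rauch and Taylor \cite{RT} then yields smoothness. That proof also uses Pesin theory, a smooth invariant measure, and absolute continuity of the foliations. Exotic smooth structures require smoothing theory and a separate argument in dimension four. On nilmanifolds the mixing estimate is a theorem of Gorodnik and Spatzier \cite{GS}, which depends on the work of Green and Tao \cite{GT}. Rodriguez Hertz and Wang \cite{RHW} later showed that one Anosov element is enough. They do so by establishing hypothesis (2) and then quoting \cite{FKS}; see the survey \cite{Sp}. Our argument can replace that quotation, but it does not shorten their reduction.

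Here is the idea. Put $\psi=\phi^{-1}$ and let $U$ be a coarse Lyapunov subspace of $\rho$. The sets $\psi(U+x)$ are smooth leaves, and we study the translations between them,
\[
H_{x,y}:\ \psi(u+x)\longmapsto\psi(u+y),\qquad u\in U .
\]
If $x$ and $y$ are very close, then $H_{x,y}$ is very close to a smooth map, namely a projection from one leaf to the other. Now take $a\in\Z^2$ near the wall of $U$, so that $\alpha(\pm a)$ barely distorts the leaves, and let $A=\rho(a)$. Since
\[
H_{x,y}=\alpha(-na)\circ H_{A^nx,A^ny}\circ\alpha(na),
\]
the map $H_{x,y}$ is also well approximated when $A^nx$ and $A^ny$ are very close. Ergodicity implies that \emph{any} two points are joined by a chain of boundedly many links of these two kinds, with gaps $e^{-\delta n|a|}$ and with $\delta$ independent of $a$. So $H_{x,y}$ is approximated at a fixed exponential rate by smooth maps whose derivatives grow at an arbitrarily small exponential rate. This forces $H_{x,y}$ to be smooth. Averaging shows that $\psi$ is smooth along $U$. These directions are linear, so ordinary elliptic regularity finishes the proof. The smooth structure of $M$ is never compared with the standard one, and exotic tori need no separate treatment.

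The same proof works on nilmanifolds, where the only new ingredient is a short commutator computation. An \emph{infra-nilmanifold} is a quotient of a simply connected nilpotent Lie group $N$ by a group of affine maps that acts freely, properly discontinuously and cocompactly, and in which the right translations have finite index. The conjugacy and the linearization exist as before, and the exponents are read from the Lie algebra of $N$.

\begin{theorem}[{\cite[Theorem 1.3]{FKS}}]\label{nil}
Theorem \ref{main} remains true when the torus is replaced by a compact infra-nilmanifold with any smooth structure.
\end{theorem}

Several ingredients have precedents. Playing slow growth near a wall against a fixed exponential rate is the central idea of \cite{FKS}, and Lemma \ref{dual} is the kind of arithmetic estimate that underlies mixing on tori there and in \cite{Li,DK}. Transitive groups of smooth maps on coarse Lyapunov leaves were used by Katok and Spatzier \cite{KS}. They were obtained as limits of holonomies in \cite{FKS11}, and related holonomy arguments appear in \cite{GKS,KSa}; those works control the limits with normal forms. Rodriguez Hertz \cite{RH} combined slow growth of holonomies with a Diophantine condition. Approximating a holonomy by a projection conjugated with a long iterate is a standard device, see for instance \cite{Br}. The averaging in Proposition \ref{leafwise} comes from the theory of transformation groups \cite[Chapter V]{MZ}, the use of elliptic regularity goes back to \cite{LMM}, and commutators are a familiar tool for bounding diameters in nilpotent groups \cite{BT}. What is new, to our knowledge, is the approximation of $H_{x,y}$ along short chains, together with the derivation of the growth estimates from Taylor's formula.

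Section \ref{prelim} fixes notation and states the background we quote. Section \ref{uniform} constructs charts on the leaves and proves the growth estimates. Section \ref{chains} constructs chains on tori, and Section \ref{regularity} proves Theorem \ref{main}. Nilmanifolds are treated in Section \ref{nilcase}, and Section \ref{approx} contains a calculus lemma. No result of \cite{FKS} is used.

\section{Preliminaries}\label{prelim}

\subsection{Standing assumptions}\label{standing}
We work on a nilmanifold $X=N/\Gamma$ and write $\n$ for the Lie algebra of $N$. For Theorem \ref{main} the reader may take $N=\R^d$ and $\Gamma=\Z^d$. The image of $\Gamma$ in $N/[N,N]$ is a lattice \cite[Chapter II]{Ra}, and we identify this pair with $(\R^d,\Z^d)$. Give $N$ a right-invariant Riemannian metric for which $[\n,\n]^\perp\to\R^d$ is an isometry. This metric descends to $X$. We have $\dist(gx,x)\le\dist(g,e)$, and $g\mapsto gx$ is isometric on a ball about $e$ whose radius does not depend on $x$.

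Let $\psi=\phi^{-1}:X\to M$, so that $\alpha(a)\circ\psi=\psi\circ\rho(a)$. We assume:
\begin{itemize}
\item[(A)] $\rho$ acts by automorphisms, and each Weyl chamber contains an element $b$ with $\alpha(b)$ Anosov.
\item[(B)] For $0\ne a\in\Z^2$, the matrix $\bar\rho(a)\in GL(d,\Z)$ induced on $N/[N,N]$ does not have $1$ as an eigenvalue.
\end{itemize}
We also write $\rho(a)$ for the automorphism of $N$, so $\rho(a)(gx)=\rho(a)(g)\,\rho(a)(x)$.

Theorem \ref{main} reduces to this setting. Some power of an Anosov element has a finite nonempty fixed set, which $\Z^k$ permutes. Hence a subgroup of finite index fixes a point. Passing to this subgroup preserves the hypotheses, and moving the fixed point to the origin gives (A). If (B) failed, some $\rho(a)$ with $0\neq a\in\Z^2$ would fix a nontrivial character and would not be ergodic. The reduction of Theorem \ref{nil} is in Section \ref{nilcase}.

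Embed $M$ in some $\R^\nu$ and use the induced metric. We write $B(z,r)$ for an open Euclidean ball and $B(r)=B(0,r)$. A family of maps is \emph{uniformly smooth} if for each $j\ge0$ its derivatives of order $j$ have a common bound. Constants denoted by $C$ may change from line to line, but never depend on base points or on the number of iterates.

We quote two textbook facts about Anosov diffeomorphisms.

\smallskip
\noindent\emph{H\"older continuity} \cite[Theorem 19.1.2]{KH}. A topological conjugacy between Anosov diffeomorphisms is H\"older. We fix a common exponent $\gamma\in(0,1]$ for $\phi$ and $\psi$.

\smallskip
\noindent\emph{Stable manifolds} \cite[Chapter 6]{Sh}. For a $C^\infty$ Anosov diffeomorphism of $M$ there is $\e_0>0$ with the following property. The points whose forward orbits stay $\e_0$-close to that of $p$ lie on a smooth disc tangent at $p$ to the stable space $E^s(p)$. This disc is the graph over a ball of fixed radius in $E^s(p)$ of a function with values in $E^s(p)^\perp\subset\R^\nu$, and these functions are uniformly smooth.

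\subsection{Coarse Lyapunov distributions}
Choose an Anosov element $b_i$ in each Weyl chamber, and write $E^s_b$, $E^u_b$ for the stable and unstable bundles of $\alpha(b)$. A continuous bundle map commuting with $D\alpha(b_i)$ preserves $E^s_{b_i}$ and $E^u_{b_i}$. So the projection onto $E^s_{b_i}$ along $E^u_{b_i}$ commutes with every $D\alpha(a)$, and then, by the same remark, with the other such projections. This gives a continuous invariant splitting
\[
TM=\bigoplus_\sigma E^\sigma,\qquad E^\sigma=\bigcap_i E^s_{\sigma_ib_i},
\]
indexed by the choices of signs $\sigma=(\sigma_i)$. Likewise $\n=\bigoplus_\sigma\n^\sigma$, where $\n^\sigma$ is the intersection of the stable subalgebras of the automorphisms $\rho(\sigma_ib_i)$.

Two exponents that are not positively proportional have opposite signs on some chamber. Hence all exponents occurring in $\n^\sigma$ are positive multiples of a single one.

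\subsection{Estimates on compositions}

\begin{lemma}\label{comp}
Let $L>1$. Let $g_1,\dots,g_q:B(r)\to\R^\ell$, where $B(r)\subset\R^\ell$, belong to a uniformly smooth family, with $g_i(0)=0$ and $\|Dg_i\|\le L$. Then $G_q=g_q\circ\dots\circ g_1$ is defined on $B(rL^{-q})$, and $\|D^jG_q\|\le C_jL^{jq}$ there for all $j\geq1$, with $C_j$ independent of $q$.
\end{lemma}

\begin{proof}
The domain and the case $j=1$ are clear. For $j\ge2$, the chain rule and induction on $j$ give $\|D^jG_i\|\le L\|D^jG_{i-1}\|+CL^{j(i-1)}$. Since $L<L^j$, summing a geometric series gives the claim.
\end{proof}

\section{Leaf charts and uniform estimates}\label{uniform}

Fix $\sigma$, and put $E=E^\sigma$, $\ell=\rank E$ and $U=\exp\n^\sigma$.

\subsection{Charts}
For $x\in X$, let $P_x:\R^\nu\to\R^\ell$ be the orthogonal projection onto $E(\psi(x))$ followed by any linear isometry onto $\R^\ell$. Define
\[
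\tau_x:U\to\R^\ell,\qquad \tau_x(u)=P_x\big(\psi(ux)-\psi(x)\big).
\]

\begin{proposition}\label{charts}
We have $\dim U=\ell$. If $\ell>0$, there are a compact neighborhood $U_0$ of $e$ in $U$, a ball $B=B(r_0)\subset\R^\ell$, and maps $u_x:B\to U_0$ such that:
\begin{enumerate}
\item for $u\in U_0$ and $z\in B$, we have $\tau_x(u)=z$ if and only if $u=u_x(z)$;
\item $\dist(u_x(z),u_x(w))\le C|z-w|^\gamma$;
\item the maps $c_x(z)=\psi(u_x(z)x)$ are uniformly smooth, and $Dc_x(0)$ is the inverse of $P_x|_{E(\psi(x))}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p=\psi(x)$. Being a graph, the stable disc of $\alpha(\sigma_ib_i)$ at $p$ is the zero set near $p$ of a map $\Phi_i$ into $\R^\nu$ whose derivative at $p$ is the orthogonal projection onto $E^s_{\sigma_ib_i}(p)^\perp$. These maps are uniformly smooth on balls of fixed radius. The sum of the projections has kernel $E(p)$ and is invertible on $E(p)^\perp$. The inverse is uniformly bounded, because the bundles are continuous and $E$ has constant rank. Apply the implicit function theorem to the $E(p)^\perp$-component of $\sum_i\Phi_i$. We find that, within a fixed distance of $p$, the intersection of the stable discs is contained in a graph over $E(p)$ tangent to $E(p)$. Parametrize these graphs by uniformly smooth maps $c_x$, defined on a fixed ball, with $P_x(c_x(z)-p)=z$.

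Let $U_0$ be the intersection of $U$ with a small closed ball about $e$. Each $\rho(\sigma_ib_i)$ contracts $U$, so for $u\in U_0$ the point $\psi(ux)$ lies on all the stable discs. Therefore $\psi(ux)=c_x(\tau_x(u))$. As $c_x$ is Lipschitz and $\phi$ is H\"older,
\begin{equation}\label{holder}
\dist(u,u')\le C|\tau_x(u)-\tau_x(u')|^\gamma\qquad(u,u'\in U_0).
\end{equation}
Thus $\tau_x$ is a continuous injection of $U_0$ into $\R^\ell$, and $\dim\n^\sigma\le\rank E^\sigma$. Summed over $\sigma$, both sides give $\dim M$, so equality holds for each $\sigma$.

By invariance of domain, $\tau_x$ maps the interior of $U_0$ to an open set. By \eqref{holder}, $\tau_x(\partial U_0)$ misses a ball $B=B(r_0)$ independent of $x$. So $\tau_x(U_0)\cap B$ is open and closed in $B$, and it contains $0$. Hence it equals $B$, and we let $u_x$ be the inverse of $\tau_x|_{U_0}$ on $B$.
\end{proof}

From now on $\ell>0$. Put $\|D\alpha(a)\|_E=\sup_p\|D\alpha(a)|_{E(p)}\|$. For $a\in\Z^k$ and $x,y\in X$ define
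\[
g^a_{x,y}:B\to\R^\ell,\qquad g^a_{x,y}(z)=P_y\big(\alpha(a)(c_x(z))-\alpha(a)(\psi(x))\big).
\]
For fixed $a$ these maps are uniformly smooth, fix $0$, and satisfy $\|Dg^a_{x,y}(0)\|\le\|D\alpha(a)\|_E$. So if $\|D\alpha(a)\|_E<L$, then $\|Dg^a_{x,y}\|\le L$ on a ball $B(r)$ independent of $x$ and $y$. When $y=\rho(a)x$, the map $g^a_{x,y}$ is just $\alpha(a)$ in charts:
\begin{equation}\label{equiv}
g^a_{x,y}(z)=\tau_y\big(\rho(a)u_x(z)\big).
\end{equation}

\subsection{Elements near a wall}
Let $\chi$ be an exponent of $\rho$ occurring in $\n^\sigma$, and set
\[
\Lambda(a)=\lim_{n\to\infty}\tfrac1n\log\|D\alpha(na)\|_E .
\]
The limit exists by submultiplicativity, and $\Lambda(a+b)\le\Lambda(a)+\Lambda(b)$ by commutativity.

\begin{lemma}\label{contract}
If $\chi(b)<0$, then $\Lambda(b)\le0$.
\end{lemma}

\begin{proof}
The automorphism $\rho(b)$ contracts $U$ exponentially and $\psi$ is H\"older. So for some $\kappa>0$,
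\begin{equation}\label{shrink}
|\tau_y(\rho(nb)u)|\le Ce^{-2\kappa n}\qquad(y\in X,\ u\in U_0,\ n\ge0).
\end{equation}
Suppose that $\Lambda=\Lambda(b)>0$. Fix $q$ so large that $\|D\alpha(qb)\|_E<L:=e^{q(\Lambda+\kappa/2)}$, and let $A=\rho(qb)$. Choose $r\le r_0$ so that, for all $x$, we have $\|Dg^{qb}_{x,Ax}\|\le L$ on $B(r)$ and $A^iu_x(B(r))\subset U_0$ for every $i\ge0$.

Let $G$ be the composition of the $n$ maps $g^{qb}_{A^{i-1}x,A^ix}$, $1\le i\le n$. On $B(rL^{-n})$ we have $G(z)=\tau_{A^nx}(A^nu_x(z))$ by \eqref{equiv} and Proposition \ref{charts}(1). So $|G|\le Ce^{-2\kappa qn}$ by \eqref{shrink}, while $\|D^2G\|\le CL^{2n}$ by Lemma \ref{comp}. Taylor's formula at distance $t=\frac r2L^{-n}e^{-\kappa qn}$ from the origin gives
\[
\|DG(0)\|\le C\big(t^{-1}e^{-2\kappa qn}+tL^{2n}\big)\le Ce^{qn(\Lambda-\kappa/2)}.
\]
The left side is the norm of $D\alpha(nqb)$ on $E(\psi(x))$, and $x$ is arbitrary. Hence $\Lambda\le\Lambda-\kappa/2$, which is absurd.
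\end{proof}

\begin{proposition}\label{slow}
For every $\e>0$ there are arbitrarily long $a\in\Z^2$ with $\|D\alpha(\pm a)\|_E<e^{\e|a|}$.
\end{proposition}

\begin{proof}
Fix $b\in\Z^k$ with $\chi(b)>1$. If $|\chi(a)|\le1$, then Lemma \ref{contract} gives
\[
\Lambda(\pm a)\le\Lambda(\pm a-b)+\Lambda(b)\le\Lambda(b).
\]
Infinitely many $a\in\Z^2$ satisfy $|\chi(a)|\le1$. Choose a nonzero one with $\e|a|>\Lambda(b)$. All its large multiples have the required property.
\end{proof}

\section{Short chains for $\Z^2$-actions on tori}\label{chains}

Assumption (B) enters the proof only through the next statement. We prove it here for tori, and in Section \ref{nilcase} in general.

\begin{proposition}\label{chain}
There are $m\in\mathbb N$ and $\delta>0$ such that, for all sufficiently long $a\in\Z^2$, any $x,y\in X$ are joined by a chain $x=x_0,x_1,\dots,x_m=y$ with
\[
\min\big\{\dist(x_{i-1},x_i),\ \dist(\rho(a)x_{i-1},\rho(a)x_i)\big\}\le e^{-\delta|a|}\qquad(1\le i\le m).
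\]
\end{proposition}

Let $T(a)$ be the inverse transpose of $\bar\rho(a)$.

\begin{lemma}\label{dual}
There is $c>0$ such that $|\xi|+|T(a)\xi|\ge e^{c|a|}$ for all sufficiently long $a\in\Z^2$ and all nonzero $\xi\in\Z^d$.
\end{lemma}

\begin{proof}
Let $V\neq0$ be a rational $T(\Z^2)$-invariant subspace. The spectral radius of $T(a)|_V$ is $e^{S_V(a)}$, where $S_V$ is the maximum of the functionals $\log|\zeta|$ over the joint eigenvalues $\zeta$ on $V$. Only finitely many functions $S_V$ arise.

We claim that $S_V(t)>0$ for $0\ne t\in\R^2$. If not, $S_V$ is bounded above on the infinite set of $a\in\Z^2$ within distance $1$ of the ray through $t$. The characteristic polynomials of the corresponding maps $T(a)|_V$ have bounded integer coefficients, so they are finite in number. Hence $\zeta(a)=\zeta(a')$ for some $\zeta$ and some $a\ne a'$, contrary to (B). By homogeneity, $S_V(a)\ge c_1|a|$ with $c_1>0$ independent of $V$.

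Now let $R=|\xi|+|T(a)\xi|$, and let $V$ be the span of the orbit of $\xi$. Fix once and for all finitely many $T_i\in T(\Z^2)$ that span the linear span of $T(\Z^2)$. Some of the integer vectors $T_i\xi$ form a basis of $V$. These vectors and their images $T_iT(a)\xi$ under $T(a)$ have length at most $CR$. Independent integer vectors span a parallelepiped of volume at least $1$, so Cramer's rule gives $\|T(a)|_V\|\le CR^d$. Thus $e^{c_1|a|}\le CR^d$, and any $c<c_1/d$ will do.
\end{proof}

\begin{lemma}\label{sum}
There is $\delta_0>0$ such that, for all sufficiently long $a\in\Z^2$,
\[
\R^d=\Z^d+B(\eta)+\bar\rho(a)^{-1}B(\eta),\qquad\text{where }\eta=e^{-\delta_0|a|}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth probability density with compact support in $B(1)$. Push the measure $\theta(v)\theta(w)\,dv\,dw$ to $\T^d$ by $(v,w)\mapsto\eta v+\eta\bar\rho(a)^{-1}w$. The image has Fourier coefficients $\hat\theta(\eta\xi)\,\hat\theta(\eta T(a)\xi)$. The pairs $(\xi,T(a)\xi)$ are distinct points of $\Z^{2d}$ and $\hat\theta$ decays rapidly. So by Lemma \ref{dual} the absolute values of the coefficients with $\xi\ne0$ have sum at most
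\[
\sum_{\substack{(\xi,\xi')\in\Z^{2d}\\ |\xi|+|\xi'|\ge e^{c|a|}}}
C\eta^{-2d-1}(|\xi|+|\xi'|)^{-2d-1}\le C\eta^{-2d-1}e^{-c|a|}.
\]
With $\delta_0=c/(2d+2)$ this is less than $1$ for long $a$. The image measure then has a positive continuous density, so its support is all of $\T^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain} for tori]
Write $y-x=v+\bar\rho(a)^{-1}w$ modulo $\Z^d$ with $v,w\in B(\eta)$. Take $m=2$ and $x_1=x+v$.
\end{proof}

\section{Regularity and the proof of Theorem \ref{main}}\label{regularity}

This section applies to any nilmanifold $X$ for which (A) and the conclusion of Proposition \ref{chain} hold. Keep the notation of Section \ref{uniform}. The translation $\psi(ux)\mapsto\psi(uy)$, read in the chart $c_x$, is the continuous map
\[
F_{x,y}:B\to\R^\nu,\qquad F_{x,y}(z)=\psi(u_x(z)y).
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
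For every $R\geq1$ there are $s_0>0$ and constants $C_j$ with the following property. For all $x,y\in X$ and $0<s\le s_0$ there is a smooth map $G:B(s)\to\R^\nu$ such that
\[
|F_{x,y}-G|\le C_0s^R\qquad\text{and}\qquad\|D^jG\|\le C_js^{-j}\quad(j\ge1).
\]
\end{lemma}

\begin{proof}
Let $\e=\gamma\delta/(3m(R+1))$. By Proposition \ref{slow}, choose $a\in\Z^2$ with
\[
\|D\alpha(\pm a)\|_E<L:=e^{\e|a|},
\]
so long that $L\ge2$ and that Proposition \ref{chain} applies to all $na$, $n\geq1$. Put $A=\rho(a)$ and $K=L^{3m}$. Choose $r\le r_0$ so that $\|Dg^b_{w,w'}\|\le L$ on $B(r)$ and $\rho(b)u_w(B(r))\subset U_0$ for $b\in\{0,a,-a\}$ and all $w,w'\in X$.

\smallskip
\emph{A path from $x$ to $y$.} Let $n$ be large and let $\eta=e^{-\delta n|a|}$, so that $\eta^\gamma=K^{-(R+1)n}$. Join $x$ to $y$ by a chain for the element $na$. Whenever $\dist(x_{i-1},x_i)>\eta$, replace that link by $n$ steps of $A$, a jump from $A^nx_{i-1}$ to $A^nx_i$, and $n$ steps of $A^{-1}$. We obtain points $x=y_0,\dots,y_q=y$ with $q\le3mn$, and numbers $k_i\in\{0,1,-1\}$ with $\sum k_i=0$, such that
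\[
y_i=A^{k_i}y_{i-1}\ \text{ if }k_i\ne0,\qquad\dist(y_{i-1},y_i)\le\eta\ \text{ if }k_i=0 .
\]
Let $g_i=g^{k_ia}_{y_{i-1},y_i}$ and $G_i=g_i\circ\dots\circ g_1$, with $G_0$ the identity. For $z\in B$ and $u=u_{y_{i-1}}(z)$ we have
\begin{equation}\label{step}
|g_i(z)-\tau_{y_i}(A^{k_i}u)|\le C_*\eta^\gamma ,
\end{equation}
with $C_*$ independent of $x$, $y$ and $n$. Indeed, if $k_i\ne0$ the left side vanishes by \eqref{equiv}. If $k_i=0$ it is at most
\[
|\psi(uy_{i-1})-\psi(uy_i)|+|\psi(y_{i-1})-\psi(y_i)|,
\]
and the maps $w\mapsto uw$, $u\in U_0$, are uniformly Lipschitz on $X$.

\smallskip
\emph{Following a point.} Take $n$ so large that $C_*\eta^\gamma K^n=C_*K^{-Rn}<r/2$. Let $|z|<\frac r2K^{-n}$, and define
\[
v_0=u_x(z),\qquad v_i=A^{k_i}v_{i-1},\qquad z_i=\tau_{y_i}(v_i).
\]
Since $L^q\le K^n$, we have $|G_i(z)|<r/2$ for all $i\le q$. We show by induction that
\begin{equation}\label{track}
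v_i\in U_0\qquad\text{and}\qquad|z_i-G_i(z)|\le C_*\eta^\gamma(L^i-1).
\end{equation}
This is clear for $i=0$. If it holds for $i-1$, then $z_{i-1}\in B(r)$, so $v_{i-1}=u_{y_{i-1}}(z_{i-1})$ by Proposition \ref{charts}(1). Then $v_i\in U_0$ by the choice of $r$, and \eqref{step} gives
\[
|z_i-G_i(z)|\le C_*\eta^\gamma+L|z_{i-1}-G_{i-1}(z)|\le C_*\eta^\gamma(L^i-1),
\]
because $L\ge2$.

Since $\sum k_i=0$, we have $v_q=v_0$. As $z_q\in B(r)$, it follows that $F_{x,y}(z)=\psi(v_qy)=c_y(z_q)$. Put $G=c_y\circ G_q$. By \eqref{track} and Lemma \ref{comp},
\[
|F_{x,y}-G|\le CK^{-Rn}\quad\text{and}\quad\|D^jG\|\le C_jK^{jn}\qquad\text{on }B(\tfrac r2K^{-n}).
\]
Given a small $s$, use the largest $n$ with $s\le\frac r2K^{-n}$.
\end{proof}

\begin{proposition}\label{translations}
The maps $F_{x,y}$, $x,y\in X$, are uniformly smooth on $B(r_0/2)$.
\end{proposition}

\begin{proof}
We move the center of Lemma \ref{key} to an arbitrary $z\in B(r_0/2)$. Let $u=u_x(z)$ and
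\[
J(w)=P_{ux}\big(c_x(w)-c_x(z)\big)=\tau_{ux}\big(u_x(w)u^{-1}\big).
\]
The maps $J$ are uniformly smooth and $J(z)=0$. By Proposition \ref{charts}(2), for $w$ within a fixed distance of $z$ we have $u_x(w)u^{-1}\in U_0$ and $J(w)\in B$. For such $w$, Proposition \ref{charts}(1) gives $u_{ux}(J(w))=u_x(w)u^{-1}$, that is,
\[
F_{x,y}(w)=F_{ux,uy}(J(w)).
\]
Apply Lemma \ref{key} to $F_{ux,uy}$ at scale $Cs$ and compose with $J$. This gives the estimates of that lemma for $F_{x,y}$ on $B(z,s)$, with constants independent of $x$, $y$ and $z$. Since $R$ is arbitrary, the calculus Lemma \ref{bernstein} below completes the proof.
\end{proof}

\begin{proposition}\label{leafwise}
The maps $u\mapsto\psi(uy)$, $y\in X$, are uniformly smooth on a neighborhood of $e$ in $U$. The derivative of each at $e$ is an isomorphism from $\n^\sigma$ onto $E^\sigma(\psi(y))$.
\end{proposition}

\begin{proof}
Fix $x$. For $v\in U$ and $z\in B(r_0/2)$ put
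\[
h_v(z)=\tau_x(u_x(z)v)=P_x\big(F_{x,vx}(z)-\psi(x)\big).
\]
These maps are uniformly smooth and jointly continuous in $(v,z)$. By the Arzel\`a--Ascoli theorem their $z$-derivatives are jointly continuous too. Moreover $h_e$ is the identity. Let $\theta$ be a smooth probability density on $U$, with respect to Haar measure, supported very close to $e$. Then $\bar h=\int\theta(v)h_v\,dv$ is smooth and $D\bar h(0)$ is invertible. For $u$ near $e$,
\[
\bar h(\tau_x(u))=\int\theta(v)\tau_x(uv)\,dv=\int\theta(u^{-1}v)\tau_x(v)\,dv .
\]
The right side is smooth in $u$. Hence $\tau_x$ is smooth near $e$.

For $u$ and $v$ near $e$ we have $\tau_x(uv)=h_v(\tau_x(u))$, and $Dh_v(0)$ is invertible. So $\tau_x$ has constant rank near $e$. Being injective, it is a local diffeomorphism there. Since $\psi(ux)=c_x(\tau_x(u))$ and $x$ was arbitrary, the second assertion follows. The first follows from the identity $\psi(uy)=F_{x,y}(\tau_x(u))$ for one fixed $x$, and Proposition \ref{translations}.
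\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a basis $Y_1,Y_2,\dots$ of $\n$ with each $Y_i$ in some $\n^\sigma$. The volume preserving flows $x\mapsto\exp(tY_i)x$ make this basis a smooth frame on $X$. By Proposition \ref{leafwise}, all the derivatives $Y_i^j\psi$ along flow lines exist and are bounded, so they are also the distributional derivatives. The operator $\sum_iY_i^{2j}$ is elliptic of order $2j$ and sends $\psi:X\to\R^\nu$ into $L^2$. By elliptic regularity $\psi$ lies in the Sobolev space $H^{2j}$. This holds for every $j$, so $\psi$ is $C^\infty$.

Its derivative maps each $\n^\sigma$ isomorphically onto $E^\sigma$, and is therefore invertible everywhere. Thus the homeomorphism $\psi$ is a diffeomorphism.
\end{proof}

\section{The nilmanifold case}\label{nilcase}

It remains to construct chains on a general nilmanifold, and to reduce Theorem \ref{nil} to the assumptions (A) and (B).

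\begin{proof}[Proof of Proposition \ref{chain}]
Let $N=N_1\supset\dots\supset N_{s+1}=\{e\}$ be the lower central series. Iterated commutators induce multilinear maps
\[
\beta_j:(\R^d)^j\to N_j/N_{j+1}
\]
whose images span, with $\beta_1$ the identity. They send integer vectors into the image of $\Gamma\cap N_j$.

Take $\eta=e^{-\delta_0|a|}$ as in Lemma \ref{sum}, put $\omega=\eta^{1/s}$, and let
\[
S=\{g\in N:\ \dist(g,e)\le\omega\ \text{ or }\ \dist(\rho(a)g,e)\le\omega\}.
\]
This set is symmetric and contains $e$. Its image in $\R^d$ contains the closed ball of radius $\omega$ and the preimage of that ball under $\bar\rho(a)$.

Every element of $N_j/N_{j+1}$ is a sum of $d^{j-1}$ terms $\beta_j(e_{i_1},\dots,e_{i_{j-1}},v)$, where the $e_i$ are the standard basis vectors and $v\in\R^d$. By Lemma \ref{sum}, write $v=\xi+v'+v''$ with $\xi\in\Z^d$, $|v'|<\eta$ and $|\bar\rho(a)v''|<\eta$. The contribution of $\xi$ comes from $\Gamma$. The contribution of $v'$ equals
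\[
\beta_j(\omega e_{i_1},\dots,\omega e_{i_{j-1}},\omega^{1-j}v').
\]
Since $\omega^{1-j}\eta\le\omega$, this is represented by an iterated commutator of $j$ elements of $S$. The same holds for $v''$. Hence $N_j\subset S^{m_j}N_{j+1}\Gamma$, with $m_j$ depending only on $d$ and $j$. Iterating, $N=S^{m'}\Gamma$ with $m'=\sum_jm_j$.

For $g\in S$, the points $w$ and $gw$ of $X$ form a link of the required kind, with $\delta=\delta_0/s$. So every point is joined to $e\Gamma$ by $m'$ links, and we take $m=2m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Let $\Pi$ be the group defining the infra-nilmanifold and $\Gamma$ its subgroup of right translations. Then $X=N/\Gamma$ is a regular cover of $N/\Pi$ with finite deck group $\Delta$. An affine map normalizing $\Pi$ also normalizes $\Gamma$, so affine diffeomorphisms of $N/\Pi$ lift to $X$. Use $\phi$ to pull this cover back to $M$.

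As in Section \ref{standing}, we may assume that $\rho$ has a fixed point. The lifts fixing a chosen preimage of it form a $\Z^k$-action on $X$. After a change of base point they are automorphisms. The action $\alpha$ and the conjugacy lift accordingly, and (A) holds for the lifts.

To check (B), let $A$ be the lift of $\rho(a)$, where $0\ne a\in\Z^2$. If $1$ were an eigenvalue of the induced matrix on $\R^d$, a nontrivial character of $\T^d$ would give a nonconstant continuous $A$-invariant function $f$ on $X$. Since $A$ normalizes $\Delta$, the coefficients of the polynomial $\prod_{g\in\Delta}(t-f\circ g)$ are invariant under both $A$ and $\Delta$. They are constant because $\rho(a)$ is ergodic on $N/\Pi$. So $f$ takes finitely many values, which is impossible as $X$ is connected.

Section \ref{regularity} now shows that the lifted conjugacy is a diffeomorphism. Hence so is $\phi$.
\end{proof}

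\section{Smoothness from local approximation}\label{approx}

We close with the calculus lemma used in Proposition \ref{translations}. It is a local form of Bernstein's classical principle that rapid approximation by smooth functions implies smoothness.

\begin{lemma}\label{bernstein}
Let $j\ge1$ and $0<s_0<\min\{r,1\}$, and let $F:B(2r)\to\R^\nu$ be continuous with $|F|\le C_0$, where $B(2r)\subset\R^\ell$. Suppose that for every $z\in B(r)$ and $0<s\le s_0$ there is a smooth map $G$ on $B(z,s)$ with
\[
|F-G|\le C_0s^{2j^2}\qquad\text{and}\qquad\|D^iG\|\le C_0s^{-j}\quad(1\le i\le j).
\]
Then $F$ is $C^{j-1}$ on $B(r)$, and its $C^{j-1}$ norm is bounded in terms of $C_0$, $s_0$, $j$ and the dimensions.
\end{lemma}

\begin{proof}
For a smooth function $\theta$ with compact support in $B(1)$, write $\theta_t(z)=t^{-\ell}\theta(z/t)$. Let $t=s^{2j}\le s$ and $1\le i\le j$. Split $F=G+(F-G)$, and let the derivatives fall on $G$ in the first term and on $\theta_t$ in the second. At each $z\in B(r)$ this gives
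\begin{equation}\label{moll}
\|D^i(F*\theta_t)(z)\|\le C\big(s^{-j}+t^{-j}s^{2j^2}\big)\le Ct^{-1/2}.
\end{equation}
Now fix $\theta$ with integral $1$ and put $\theta^l(z)=z_l\theta(z)$. Then $\partial_t\theta_t=-\sum_l\partial_l(\theta^l_t)$. Applying \eqref{moll} to the functions $\theta^l$, we get
\[
\|\partial_tD^i(F*\theta_t)\|\le Ct^{-1/2}\qquad(0\le i\le j-1,\ 0<t\le s_0^{2j}).
\]
The right side is integrable at $t=0$. So, as $t\to0$, the maps $F*\theta_t$ converge in $C^{j-1}$ with the stated bound, and their limit is $F$.
\end{proof}

\end{document}
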